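\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{anysize, amsthm, amsmath, amssymb, tikz}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{notation}[1][Notation]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of Nagy's theorem on 4-edge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nagy proved that at every edge density, the number of 4-edge paths is
asymptotically maximized by the quasi-star or by the quasi-clique. We give a
short elementary proof. Each vertex of the graph is represented by a point of a
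pentagon, and the upper bound follows by evaluating one convex quadratic function
at the five corners. The same argument recovers the asymptotic form of the theorem
of Ahlswede and Katona, and solves the problem for all once-subdivided stars.
\end{abstract}

\section{Introduction}

This note gives a short proof of the asymptotically sharp bounds on the number of
4-edge paths in a graph with $n$ vertices and $e$ edges.

The subject goes back to the work of Ahlswede and Katona \cite{ahl} on 2-edge
paths. Two constructions compete in their theorem, and in ours.

\begin{definition}
Write $e=\binom{p}{2}+q$ with $0\le q<p$. The quasi-clique with $n$ vertices and
$e$ edges consists of a clique on $p$ vertices, $q$ further edges joining a single
new vertex to this clique, and isolated vertices. The quasi-star with $n$ vertices
and $e$ edges is the complement of the quasi-clique with $\binom{n}{2}-e$ edges.
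\end{definition}

\begin{theorem} {\bf (Ahlswede and Katona, 1978, \cite{ahl})} \label{ahlkat}
Among the simple graphs with $n$ vertices and $e$ edges, the quasi-clique or the
quasi-star has the largest number of 2-edge paths.
\end{theorem}

The asymptotic analogue for $k$-edge stars was obtained by Kenyon, Radin, Ren and
Sadun \cite{star} for $k\le 30$, and by Reiher and Wagner \cite{rw} for all $k$
(see \cite{cm} for a correction). Day and Sarkar \cite{ds} showed that it fails
for a certain graph on six vertices.

The case of the 4-edge path, stated below as Theorem \ref{main}, was settled by
Nagy \cite{nagy}. His proof passes to an extremal problem about step functions on
the unit square. A sequence of local transformations reduces an optimal function
to one with at most three steps, and the remaining one-parameter families are
analyzed by calculus. The only other proof that we know is contained in the
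following recent generalization.

\begin{theorem} {\bf (Yang and Zeng, 2026, \cite{yz})} \label{yzthm}
For every fixed $k\ge 1$ and every fixed edge density, the number of $2k$-edge
paths is asymptotically maximized by the quasi-clique or by the quasi-star.
\end{theorem}

Yang and Zeng start from the theorem of Blekherman and Patel \cite{bp} that
threshold graphs asymptotically maximize homomorphism densities. They reduce the
problem to two families of threshold graphons, and treat these using Descartes'
rule of signs and a Bernstein expansion.

Our proof uses none of the above results. It works directly with the given graph,
which is never modified, and it needs no graph limits, compactness or
differentiation. We record for each vertex its degree and the sum of the degrees
of its neighbours, prove one inequality for these two numbers, and take the
average over the vertices.

Some of the ingredients are old. The count of walks by their middle vertex and the
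proof of the lower bound are taken from \cite{nagy}. Estimating the degree sum of
a neighbourhood vertex by vertex is a familiar way to bound the sum of the squares
of the degrees, see for example Das \cite{das}, and averaging a pointwise
inequality is the standard method for moment problems. Our contribution is the
pentagon of Lemma \ref{pentagon} and the inequality (\ref{key}), which together
give the sharp bound at all densities.

\section{Proof of the main result}

\begin{theorem} {\bf (Nagy, 2016, \cite{nagy})} \label{main}
If a simple graph $G$ has $n$ vertices, $e$ edges and $N$ paths with 4 edges, and
$c=\frac{2e}{n^2}$, then
$$\frac{1}{2}c^4n^5-3n^4\le N\le
\frac{1}{2}\max\Big((1-\sqrt{1-c})^2\big((c+1)\sqrt{1-c}+c\big),~c^{\frac{5}{2}}\Big)n^5.$$
\end{theorem}

For fixed $c>0$ the left side is $\frac{1}{2}c^4n^5(1-O(n^{-1}))$, which is the
form given in \cite{nagy}. (The implied constant has to depend on $c$, as a
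perfect matching shows.) The theorem is trivial for $c=0$, so from now on $0<c<1$.

\begin{notation}
Put $r=\sqrt{c}$ and $a=1-\sqrt{1-c}$. Then $c=2a-a^2$ and $0<a<c<r<1$.
\end{notation}

\begin{lemma} \label{pentagon}
If $0\le x\le 1$ and $0\le y\le \min\left(x,\,c,\,\frac{c+x^2}{2}\right)$, then
$(x,y)$ is in the convex hull of
$$P_1=(0,0),\quad P_2=(a,a),\quad P_3=(r,c),\quad P_4=(1,c),\quad P_5=(1,0).$$
\end{lemma}

\begin{proof}
The segment $P_1P_2$ is on the line $y=x$, the segment $P_2P_3$ is a chord of the
convex parabola $y=\frac{c+x^2}{2}$, and the segment $P_3P_4$ is on the line $y=c$.
So our point is on or below the broken line $P_1P_2P_3P_4$, and on or above the
segment $P_1P_5$. (See Figure \ref{fig}.)
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=7]
\fill[gray!25] (0,0) -- (0.2,0.2)
  -- plot[domain=0.2:0.6] (\x,{(0.36+\x*\x)/2}) -- (1,0.36) -- (1,0) -- cycle;
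\draw[dashed] plot[domain=0:0.72] (\x,{(0.36+\x*\x)/2});
\node[right] at (0.72,0.44) {$y=\frac{c+x^2}{2}$};
\draw[thick] (0,0) -- (0.2,0.2) -- (0.6,0.36) -- (1,0.36) -- (1,0) -- cycle;
\fill (0,0) circle (0.007) node[left] {$P_1$};
\fill (0.2,0.2) circle (0.007) node[above left] {$P_2$};
\fill (0.6,0.36) circle (0.007) node[above left] {$P_3$};
\fill (1,0.36) circle (0.007) node[right] {$P_4$};
\fill (1,0) circle (0.007) node[right] {$P_5$};
\end{tikzpicture}
\end{center}
\caption{The region of Lemma \ref{pentagon} and its convex hull, for $c=0.36$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{main}]
For a vertex $v$ with neighbourhood $\Gamma(v)$, let
$$x_v=\frac{\deg(v)}{n},\qquad y_v=\frac{1}{n^2}\sum_{u\in\Gamma(v)}\deg(u),$$
and let $\E$ denote the average over all vertices $v$. Since each vertex $u$ belongs
to $\deg(u)$ neighbourhoods, we have
\begin{equation} \label{means}
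\E\,x_v=c,\qquad \E\,y_v=\E\,x_v^2.
\end{equation}
There are $n^2y_v$ walks of length 2 starting at $v$, so the number of walks
$v_0v_1v_2v_3v_4$ is $\sum_v(n^2y_v)^2=n^5\,\E\,y_v^2$. Exactly $2N$ of these have
five different vertices. Each of the others has $v_i=v_j$ for one of the six pairs
with $j\ge i+2$, so there are at most $6n^4$ of them. Thus
\begin{equation} \label{walks}
2N\le n^5\,\E\,y_v^2\le 2N+6n^4.
\end{equation}

The lower bound follows from (\ref{walks}), because the Cauchy--Schwarz inequality
and (\ref{means}) give
$$\E\,y_v^2\ge(\E\,y_v)^2=(\E\,x_v^2)^2\ge c^4.$$

We turn to the upper bound. The sum $\sum_{u\in\Gamma(v)}\deg(u)$ is at most
$n\deg(v)$, and it is at most $2e$. It is also at most $e+\binom{\deg(v)}{2}$, since
only the edges inside $\Gamma(v)$ are counted twice in it. Dividing by $n^2$, we
see that every point $(x_v,y_v)$ satisfies the conditions of Lemma \ref{pentagon}.

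Consider the convex function
$$h(x,y)=c-y+(1-x)(r-x).$$
Its average is determined by (\ref{means}):
\begin{equation} \label{meanh}
\E\,h(x_v,y_v)=c+r-(1+r)\,\E\,x_v+\E\,x_v^2-\E\,y_v=r(1-c).
\end{equation}
Using $c-a=a(1-a)$, we find that its values at the corners are
$$\begin{array}{c|ccccc}
 & P_1 & P_2 & P_3 & P_4 & P_5\\ \hline
y & 0 & a & c & c & 0\\
h(x,y) & r(1+r) & r(1-a) & 0 & 0 & r^2
\end{array}$$
Let
$$\lambda=\min\left(\frac{c^2}{r(1+r)},~\frac{c^2-a^2}{r(1-a)}\right)>0.$$
The inequality
\begin{equation} \label{key}
y^2+\lambda h(x,y)\le c^2
\end{equation}
holds at $P_1$ and $P_2$ by the choice of $\lambda$. It is an equality at $P_3$ and
$P_4$, and its left side is smaller at $P_5$ than at $P_1$. The left side is a
convex function, so by Lemma \ref{pentagon} the inequality holds at every point
$(x_v,y_v)$. Take the average, and use (\ref{meanh}) together with
$1-c=(1-r)(1+r)=(1-a)^2$:
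\begin{align*}
\E\,y_v^2\le c^2-\lambda r(1-c)
&=\max\big(c^2-(1-r)c^2,~c^2-(1-a)(c^2-a^2)\big)\\
&=\max\big(c^{\frac{5}{2}},~ac^2+(1-a)a^2\big).
\end{align*}
By (\ref{walks}) this is the claimed upper bound, since $c=a(2-a)$ gives
\[ac^2+(1-a)a^2=a^2\big((c+1)(1-a)+c\big)
=(1-\sqrt{1-c})^2\big((c+1)\sqrt{1-c}+c\big).\qedhere\]
\end{proof}

\section{Remarks and open questions}

The proof is complete, and nothing below is needed for it. We begin by explaining
the choice of $h$. Up to an error of $O(n^{-1})$, all but at most one of the vertices of the
quasi-clique are represented by $P_1$ and $P_3$, and those of the quasi-star by
$P_2$ and $P_4$. Up to a constant factor, $h$ is the only linear combination of
$1$, $x$ and $x^2-y$ (three functions with known averages) that vanishes at both
$P_3$ and $P_4$.

The same argument applies to other functions in place of $y^2$.

\begin{remark} \label{convex}
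If $\Phi:[0,1]\to\mathbb{R}$ is convex and nondecreasing, then
$$\E\,\Phi(y_v)\le\max\big(r\Phi(c)+(1-r)\Phi(0),~a\Phi(c)+(1-a)\Phi(a)\big).$$
In particular, let $T_k$ be the tree obtained by subdividing each edge of the
$k$-edge star once. Then the number of homomorphisms from $T_k$ to $G$ is at most
$$\max\big(c^{k+\frac{1}{2}},~ac^k+(1-a)a^k\big)n^{2k+1},$$
and for all $n$ and $e$ this is attained up to an error of $O_k(n^{2k})$.
\end{remark}

\begin{proof}
With $\lambda=\min\left(\frac{\Phi(c)-\Phi(0)}{r(1+r)},
\frac{\Phi(c)-\Phi(a)}{r(1-a)}\right)\ge 0$, the convex function
$\Phi(y)+\lambda h(x,y)$ is at most $\Phi(c)$ at the five corners. Averaging as
before gives the first claim. The second is the case $\Phi(y)=y^k$, since the
number of homomorphisms is $n^{2k+1}\,\E\,y_v^k$.

For sharpness, take a clique on $\lfloor rn\rfloor$ vertices, or join
$\lfloor an\rfloor$ vertices to all others. Both graphs have at most $e$ edges; add
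edges until there are exactly $e$. In the first graph $y_v\ge c-O(n^{-1})$ on the
clique. In the second, $y_v\ge c-O(n^{-1})$ on the $\lfloor an\rfloor$ chosen
vertices and $y_v\ge a-O(n^{-1})$ elsewhere.
\end{proof}

All but $O_k(n^{2k})$ of these homomorphisms are injective. So the case $k=1$ is
the asymptotic form of Theorem \ref{ahlkat}, and the case $k=2$ shows that the
upper bound of Theorem \ref{main} is asymptotically sharp. We have not seen the
cases $k\ge 3$ in the literature. The lower bound of Theorem \ref{main} is
asymptotically attained by graphs whose degrees differ by at most 1, as noted in
\cite{nagy}; these have $2N\le n(cn+1)^4$.

Nagy deduces his upper bound from a stronger inequality about step functions
\cite[Theorem 2.2]{nagy}. This also follows from (\ref{key}), even for measurable
functions.

\begin{remark}
Let $A:[0,1)^2\to[0,1]$ be symmetric and measurable with integral $c$, and let
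$\ell(p)=\int_0^1A(p,q)\,\mathrm{d}q$. Then
$$S(A):=\int_0^1\!\!\int_0^1\ell(p)\ell(q)\min(\ell(p),\ell(q))\,\mathrm{d}p\,\mathrm{d}q
\le\max\big(c^{\frac{5}{2}},~ac^2+(1-a)a^2\big).$$
\end{remark}

\begin{proof}
The cases $c=0$ and $c=1$ are trivial. For $t\in[0,1]$ let $U_t=\{p:\ell(p)>t\}$,
let $x_t$ be its measure, and let $y_t=\int_{U_t}\ell$. Clearly
$0\le y_t\le\min(x_t,c)$, and by inclusion--exclusion
$$2y_t=\int_{U_t\times[0,1)}A+\int_{[0,1)\times U_t}A\le c+x_t^2.$$
So (\ref{key}) holds at $(x_t,y_t)$. Let $\E$ now denote the integral over
$t\in[0,1]$. By Fubini's theorem $\E\,x_t=c$, $\E\,y_t^2=S(A)$ and
$$\E\,y_t=\int\ell^2=\iiint A(p,z)A(q,z)\,\mathrm{d}z\,\mathrm{d}p\,\mathrm{d}q
\le\iint\min(\ell(p),\ell(q))\,\mathrm{d}p\,\mathrm{d}q=\E\,x_t^2.$$
The calculation in (\ref{meanh}) gives $\E\,h(x_t,y_t)\ge r(1-c)$, and hence
$S(A)\le c^2-\lambda r(1-c)$.
\end{proof}

Our argument looks only two steps away from a vertex, which suggests the following
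questions.

\begin{question}
Can Theorem \ref{yzthm} be proved for $k\ge 3$ by averaging a single inequality
between the numbers of walks of length $1,2,\dots,k$ that start at a vertex?
\end{question}

\begin{question}
Replace every edge of the $k$-edge star by a path with $m$ edges. Is the number of
copies of this tree at a given edge density always asymptotically maximized by the
quasi-star or the quasi-clique?
\end{question}

The answer to the second question is positive for $m=1$ by \cite{rw,cm}, for $m=2$
by Remark \ref{convex}, and for $k=2$ by Theorem \ref{yzthm}.

\end{document}
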